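\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\op}{\operatorname}
\newcommand{\fr}{\mathfrak}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cO}{\mathscr O}
\newcommand{\cD}{\mathscr D}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cE}{\mathscr E}
\newcommand{\cC}{\mathscr C}
\newcommand{\cH}{\mathscr H}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Crys}{\mathrm{Crys}}
\newcommand{\DMod}{\mathscr D\textnormal{-}\mathrm{Mod}}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\Sol}{\op{Sol}}
\newcommand{\Unit}{\op{Unit}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Jac}{\mathrm{Jac}}
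\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\op*{colim}}
\newcommand{\Gt}{\widetilde G^{\vee}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Categorical Artin reciprocity for $p$-torsion sheaves]{Categorical Artin reciprocity for $p$-torsion sheaves on generalized Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth, proper, geometrically connected curve over $\Fq$ with a rational point. Zhao's reciprocity functor $\mathbb L_n$, valued in constructible $W_n(\Fq)$-sheaves on the Jacobian of $X$, is fully faithful only when the Hasse--Witt matrix of $X$ is nilpotent. We enlarge its source and obtain, for every curve, an equivalence with the whole bounded constructible derived category. The new source consists of coherent sheaves with a Verschiebung structure on the moduli of rank--$1$ crystals, taken modulo nilpotent objects. The equivalence holds for generalized Jacobians of any modulus, so wild ramification is allowed. We also determine when $\mathbb L_n$ and its ramified analogues are full, and when they are faithful.
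\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Results of this paper}

\subsubsection{}
Let $q$ be a power of a prime $p$, and write $W_n$ for the ring of Witt vectors of length $n$ over $\Fq$. Let $X$ be a smooth, proper, geometrically connected curve over $\Fq$ with a rational point $x_0$, and choose a smooth lift $X_n$ to $W_n$. Line bundles of degree $0$ on $X_n$, rigidified at $x_0$ and equipped with a connection, form a smooth scheme $\widetilde{\Jac}_n$. Frobenius pullback defines an endomorphism $\Ver$, whose fixed locus $\widetilde{\Jac}{}_n^{\natural}$ parametrizes the characters of $\pi_1(X)$ trivial on $\pi_1(x_0)$. In \cite{Zh}, Y.~Zhao categorified $p$-torsion Artin reciprocity by a functor:
$$
\mathbb L_n:\Coh(\widetilde{\Jac}{}_n^{\natural})^{\id}_{\circ}\rightarrow D^b_c(\Jac,W_n)^{\mathrm{op}}.
$$
An object of the source is a bounded coherent complex, of finite Tor-dimension over $W_n$, with an automorphism. His main theorem \cite[Theorem 3.1]{Zh} says that $\mathbb L_n$ is fully faithful exactly when the Hasse--Witt matrix, that is, the action of $\Fr_X^*$ on $\op H^1(X,\cO_X)$, is nilpotent.

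\subsubsection{}
This leaves out all curves of positive $p$-rank. Moreover, $\mathbb L_n$ produces only locally constant sheaves, and it sees no ramification. The purpose of this paper is to remove the three restrictions at once.

Let $\fr m\ge0$ be a divisor on $X$ disjoint from $x_0$, and let $\Jac_{\fr m}$ be the generalized Jacobian. We consider the stack $\Loc_{\fr m}$ over $W_n$ of multiplicative rank--$1$ crystals on $\Jac_{\fr m}$. It can be described on the curve (\S\ref{sec-curve}). One takes the scheme of rank--$1$ connections with poles bounded by $\fr m$, completes it along the locus of nilpotent $p$-curvature, and divides by a group of modifications at $\fr m$.

The stack $\Loc_{\fr m}$ has an endomorphism $\Ver$ and a category $\Coh(\Loc_{\fr m})$ of coherent complexes, on which the left adjoint $\Ver_!$ of $\Ver^*$ acts. For $\fr m=0$, these are the bounded coherent complexes on $\widetilde{\Jac}_n$ supported on the locus of nilpotent $p$-curvature, and $\Ver_!$ is the direct image. The character scheme $\Loc_{\fr m}^{\natural}:=\Spec W_n[\Jac_{\fr m}(\Fq)]$ comes with a $\Ver$-invariant map $\iota$ to $\Loc_{\fr m}$. It is the source of a reciprocity functor $\mathbb L_{n,\fr m}$, and $\mathbb L_{n,0}=\mathbb L_n$.

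\subsubsection{}
Write $\Coh(\Loc_{\fr m})^{\id\to\Ver_!}$ for the $\infty$-category of pairs $(N,\beta:N\to\Ver_!N)$. Let $\Nil$ be the subcategory where some iterate $N\to\Ver_!^jN$ of $\beta$ is zero. Our main result is the following.

\begin{thmA}
For all $p$, $n$, $X$ and $\fr m$, there is an equivalence of stable $\infty$-categories:
$$
\op{Art}:\Coh(\Loc_{\fr m})^{\id\to\Ver_!}/\Nil\xrightarrow{\ \sim\ }D^b_c(\Jac_{\fr m},W_n)^{\mathrm{op}},
$$
such that $\mathbb L_{n,\fr m}\cong\op{Art}\circ\,\iota_!$. It restricts to an equivalence between the pairs for which $\beta$ is invertible and the complexes with locally constant cohomology sheaves.
\end{thmA}

\noindent
The target contains all bounded complexes with constructible cohomology; finite Tor-dimension is not required. We prove the theorem for a class of commutative group schemes which also contains all abelian and semi-abelian schemes over $W_n$.

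\subsubsection{}
Our second result sharpens Zhao's criterion and extends it to every modulus. The words ``full'' and ``faithful'' refer to homotopy categories.

\begin{thmB}
Let $f$ be the $p$-rank of $X$.
\begin{enumerate}[(a)]
\item The functor $\mathbb L_{n,\fr m}$ is full if and only if it is fully faithful, if and only if $\deg\fr m\le1$ and the Hasse--Witt matrix is nilpotent.
\item It is faithful if and only if $\fr m$ is reduced and $1$ is not an eigenvalue of the Hasse--Witt matrix.
\item The complex $\RHom(\mathbb L_n\cG,\mathbb L_n\cF)$ has a natural filtration with graded pieces:
$$
\RHom(\cF,\cG\otimes\textstyle\bigwedge^bH)[-b],\qquad 0\le b\le f.
$$
Here $H$ is the free $W_n$-module with automorphism attached to the Galois module $\op H^1(\overline X,W_n)$. The first step $b=0$ is the map induced by $\mathbb L_n$.
\end{enumerate}
\end{thmB}

\subsubsection{}
Theorem A is a composition of two equivalences. The first presents constructible $W_n$-sheaves by coherent crystals $M$ with a map $M\to\Fr^*M$, modulo nilpotent objects. It rests on the Riemann--Hilbert correspondence of Emerton--Kisin \cite{EK}, in the fixed-point form given in \cite{Zh}. The idea of discarding nilpotent objects is that of B\"ockle--Pink \cite{BP}, and the use of such maps as generators is due to Lyubeznik \cite{Ly}.

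The second is a Fourier transform for crystals on $\Jac_{\fr m}$. For abelian schemes it is the transform of Laumon \cite{La} and Rothstein \cite{Ro}, whose compatibility with Frobenius is the starting point of \cite{Zh}. Laumon also treated groups with an affine part in characteristic zero, and Arinkin--Mundinger \cite{AM} constructed a transform for quasi-coherent sheaves on affine groups over a general base. Over $W_n$, the Frobenius of a unipotent group need not lift to a homomorphism. For this reason we work with the stack of all multiplicative crystals. We present it using a splitting lemma, whose analogue over a field appears in the work of Campbell--Hayash \cite{CH}.

\subsubsection{}
The closest earlier result to Theorem A is due to J.~Baudin. Building on the $V$-modules of Hacon--Patakfalvi \cite{HP}, he proved that Cartier crystals on an abelian variety over an algebraically closed field are anti-equivalent to $V$-crystals on its dual \cite[Theorem 3.2.1]{Ba2}. He also identified Cartier crystals with perverse $\mathbb F_p$-sheaves \cite{Ba1}, and extended this identification to Witt vector coefficients \cite{Ba3}. The case $n=1$, $\fr m=0$ of the equivalence in Theorem A is a variant of the combination of \cite{Ba1} and \cite{Ba2}. Those papers also match $t$-structures, a question we do not address. To our knowledge, the equivalence is new for $n>1$, and for $\deg\fr m>1$ it is new even when $n=1$.

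\subsection{Organization}

\subsubsection{}
Section 1 describes constructible sheaves by coherent crystals. Section 2 constructs the Fourier transform and proves Theorem A. Section 3 identifies $\mathbb L_{n,\fr m}$ with an inflation functor and deduces Theorem B. It does not use Zhao's criterion.

\subsection{Notations}

\subsubsection{}
We work with stable $\infty$-categories \cite{Lu}, and all functors are derived. A \emph{thick} subcategory is a full stable subcategory closed under retracts. Given an endofunctor $F$ of $\cC$, we write $\cC^{\id\to F}$ for the category of pairs $(c,\beta:c\to Fc)$, and $\cC^F$ for the full subcategory where $\beta$ is invertible. A pair is \emph{nilpotent} if the iterate $\beta_j:c\to F^jc$ is null for some $j$.

\subsubsection{}
The special fiber of a $W_n$-scheme $Y$ is denoted by $Y_0$, and $\Fr$ is the $q$th power Frobenius. For a stack $\mathscr Y$, the category $\QCoh(\mathscr Y)$ is the limit of $\QCoh(S)$ over all affine schemes $S\to\mathscr Y$. It satisfies fpqc descent.

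\section{Coherent crystals and constructible sheaves}

In this section, we present the constructible derived category of a smooth scheme as a Verdier quotient of a category of coherent objects. The Riemann--Hilbert correspondence is used as an input only for $n=1$.

\subsection{Crystals}

\subsubsection{}\label{sec-spencer}
Let $Y$ be a smooth, separated $W_n$-scheme of finite type and pure relative dimension $d$. Let $\cD_Y$ be the ring of differential operators of level $0$, and $\DMod(Y)$ the derived $\infty$-category of quasi-coherent $\cD_Y$-modules. A module is \emph{quasi-nilpotent} if, in local coordinates, each section is killed by a power of each $\partial_i$. Such modules are the quasi-coherent crystals on $Y_0/W_n$. Their derived $\infty$-category is denoted by $\Crys(Y)$. As with torsion modules over a Noetherian ring, it is the full subcategory of $\DMod(Y)$ of complexes with quasi-nilpotent cohomology. Let $\Crys_c(Y)$ consist of the bounded complexes with $\cO_Y$-coherent cohomology.

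Every $M$ has a Spencer resolution with terms $\cD_Y\otimes\bigwedge^iT_Y\otimes M$, for $0\le i\le d$. Hence $M$ is compact if it is perfect over $\cO_Y$. Similarly, if $M\in\Crys_c(Y)$, then $\RHom(M,-)$ commutes with filtered colimits that are uniformly bounded below.

\subsubsection{}
Crystals can be pulled back along morphisms of special fibers \cite[\S2]{Be}. This gives a $W_n$-linear endofunctor $\Fr^*$ of $\Crys(Y)$. Locally it is the pullback along a lift of Frobenius, which is finite and flat. Thus $\Fr^*$ is $t$-exact, and it preserves colimits, coherence and perfectness.

\begin{rem}\label{rem-two}
In \cite{Zh}, the functor $\Fr^*$ is applied to all $\cD_Y$-modules. Its values are quasi-nilpotent, so the fixed-point category is the same as ours. For modules that are not quasi-nilpotent, Berthelot's construction needs the divided powers on $(p)$ to be nilpotent, which fails if $p=2$ and $n>1$. In that case we read the constructions of \cite{Zh} on the quasi-nilpotent locus.
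\end{rem}

\subsubsection{}
An object $M$ in the heart of $\Crys(Y)^{\Fr^*}$ is called a \emph{unit crystal}. Identifying $\Fr^*M$ with $M$, we regard $\Fr^*S$ as a subcrystal of $M$ for each subcrystal $S$. We say that $M$ is \emph{finitely generated} if $M=\sum_{j\ge0}(\Fr^*)^jS$ for some coherent subcrystal $S$. This is the condition ``lfg-u'' of \cite[\S1.1]{Zh}. Let $\cH(Y)\subset\Crys(Y)^{\Fr^*}$ consist of the bounded complexes with finitely generated cohomology.

For $M\in\Crys(Y)^{\Fr^*}$ bounded above, define an \'etale sheaf of complexes of $W_n$-modules on $Y_0$ by:
$$
\Sol_Y(M):V\mapsto\RHom_{\Crys(V)^{\Fr^*}}(M|_V,\cO_V)[d].
$$
By \cite[Proposition 1.12]{Zh}, this is the solution functor of Emerton--Kisin. The following result is \cite{EK}, in the form of \cite[Corollary 1.13]{Zh}. For part (b), see \cite[Proposition 4.1.1]{Ka}, \cite[Proposition 6.9.3]{EK} and \cite[\S1.2]{Zh}.

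\begin{thm}[Emerton--Kisin, Katz]\label{thm-ek}
Let $Y_0$ be as above.
\begin{enumerate}[(a)]
\item The functor $\Sol_{Y_0}:\cH(Y_0)^{\mathrm{op}}\to D^b_c(Y_0,\Fq)$ is an equivalence.
\item Every coherent unit crystal on $Y_0$ has the form $\mathbb V\otimes_{\Fq}\cO_{Y_0}$ for an $\Fq$-local system $\mathbb V$. The natural map $\mathbb V^{\vee}[d]\to\Sol_{Y_0}(\mathbb V\otimes\cO_{Y_0})$ is an isomorphism.
\end{enumerate}
\end{thm}

\subsection{Unitalization}

\subsubsection{}
Write $F:=\Fr^*$. For $(M,\beta)\in\Crys_c(Y)^{\id\to F}$, set:
$$
\Unit(M):=\colim\big(M\xrightarrow{\beta}FM\xrightarrow{F\beta}F^2M\to\cdots\big)\in\Crys(Y)^F.
$$

\begin{prop}\label{prop-unit}
The functor $\Unit$ kills exactly the nilpotent pairs, and induces an equivalence $\Crys_c(Y)^{\id\to F}/\Nil\xrightarrow{\sim}\cH(Y)$.
\end{prop}

\begin{proof}
The complex of morphisms from a pair $(M,\beta)$ to a pair $(N,\gamma)$ is the fiber of:
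\begin{equation}\label{eq-hom}
\RHom(M,N)\to\RHom(M,FN),\qquad\phi\mapsto\gamma\phi-F(\phi)\beta
\end{equation}
(cf.~\cite[Lemma 1.9]{Zh}). If $M$ and $N$ are coherent, \S\ref{sec-spencer} gives:
\begin{equation}\label{eq-colim}
\RHom(M,\Unit N)=\colim_j\RHom(M,F^jN),
\end{equation}
both for the underlying crystals and for pairs. Applying this to the canonical map $M\to\Unit M$, we see that $\Unit M=0$ if and only if $M$ is nilpotent. In particular, $\Nil$ is thick and each map $F^jM\to F^{j+1}M$ has nilpotent cone.

Suppose that $\beta$ is nilpotent and $\gamma$ is invertible. Then \eqref{eq-hom} is $\gamma\circ(\id-\theta)$, where $\theta^j(\phi)=\gamma_j^{-1}F^j(\phi)\beta_j$ is null for large $j$. Hence \eqref{eq-hom} is invertible, and there are no morphisms from nilpotent pairs to unit ones. For coherent pairs $M$ and $N$, it follows that:
$$
\RHom(\Unit M,\Unit N)=\lim_j\RHom(F^jM,\Unit N)=\RHom(M,\Unit N).
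$$
By \eqref{eq-colim}, every map $\Unit M\to\Unit N$ comes from a roof $M\to F^jN\leftarrow N$. If a roof $M\to N'\leftarrow N$ induces the zero map, then $M\to F^jN'$ is zero for large $j$, so the roof is zero in the quotient. This proves full faithfulness.

The cohomology $\op H^i(\Unit M)$ is generated by the image of $\op H^i(M)$, so $\Unit$ takes values in $\cH(Y)$. Its essential image is closed under shifts and extensions. It therefore remains to treat a single unit crystal $M=\sum_jF^jS$, with $S$ coherent. Put $S_r:=\sum_{j\le r}F^jS$. Since $M=FM=\bigcup_rFS_r$, we have $S\subset FS_r$ for some $r\ge1$. Then $S_r=S+FS_{r-1}\subset FS_r$, and $M=\bigcup_jF^jS_r=\Unit(S_r)$.
\end{proof}

\subsection{The Riemann--Hilbert correspondence}

\subsubsection{}
For complexes of finite Tor-dimension, the first assertion below is the theorem of Emerton--Kisin over $W_n$. We need it without that condition.

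\begin{prop}\label{prop-rh}
The functor $\Sol_Y:\cH(Y)^{\mathrm{op}}\to D^b_c(Y_0,W_n)$ is an equivalence. It identifies $\Crys_c(Y)^{\Fr^*}$ with the complexes having locally constant cohomology. For a finite locally constant $W_n$-sheaf $\mathbb V$, the natural map:
\begin{equation}\label{eq-sol-lisse}
\mathscr Hom_{W_n}(\mathbb V,W_n)[d]\to\Sol_Y(\mathbb V\otimes_{W_n}\cO_Y)
\end{equation}
is an isomorphism.
\end{prop}

\begin{proof}
Assume $n>1$. Let $i_*$ be the restriction of scalars from $\Fq$ to $W_n$, for crystals or for \'etale sheaves. Its adjoints are $i^*=-\otimes_{W_n}\Fq$ and $i^!=\RHom_{W_n}(\Fq,-)$, and the three functors commute with $\Fr^*$. For $V$ \'etale over $Y$, the sheaf $\cO_V$ is flat over the self-injective ring $W_n$. Hence $i^!\cO_V=p^{n-1}\cO_V\cong\cO_{V_0}$. By adjunction we obtain two isomorphisms, which are mates of each other:
\begin{equation}\label{eq-sol-i}
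\Sol_Y\,i_*\cong i_*\Sol_{Y_0},\qquad i^!\Sol_Y\cong\Sol_{Y_0}\,i^*.
\end{equation}
Truncating and filtering by powers of $p$, we see that $\cH(Y)$ is generated under shifts and extensions by the objects $i_*M$, where $M$ is a finitely generated unit crystal on $Y_0$. In particular, $\Sol_Y$ takes values in $D^b_c(Y_0,W_n)$.

It suffices to test full faithfulness on two generators $i_*M$ and $i_*N$. Put $P:=i^*i_*M$. By \eqref{eq-sol-i}, the map on Hom-complexes is identified with:
$$
\RHom(P,N)\to\RHom(\Sol_{Y_0}N,\Sol_{Y_0}P).
$$
The complex $P$ has cohomology $M$ in every degree $\le0$. By Theorem \ref{thm-ek}, this map becomes an isomorphism when $P$ is replaced by $\tau^{\ge-j}P$. On both sides, the contribution of $\tau^{<-j}P$ lies in degrees $\ge j-c$, with $c$ independent of $j$. Letting $j$ grow proves full faithfulness.

The essential image contains all constructible $\Fq$-sheaves, and these generate $D^b_c(Y_0,W_n)$ under shifts and extensions. The last two assertions reduce to Theorem \ref{thm-ek}(b) by the same filtration and \eqref{eq-sol-i}.
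\end{proof}

\section{The reciprocity equivalence}

In this section, we identify crystals on a commutative group scheme $G$ with quasi-coherent sheaves on the stack of multiplicative rank--$1$ crystals, compatibly with Frobenius. We then combine this with the previous section and specialize to generalized Jacobians.

\subsection{Admissible groups}

\subsubsection{}
A smooth commutative group scheme $G$ over $W_n$ will be called \emph{admissible} if it is an extension:
$$
0\to L\to G\xrightarrow{\pi}A\to0,
$$
where $A$ is an abelian scheme and $L$ is the product of a torus with finitely many groups of the form:
$$
\Lambda\mapsto1+t\,(W'\otimes_{W_n}\Lambda)[t]/t^m,\qquad W'\text{ finite \'etale over }W_n.
$$
We fix such a group, of relative dimension $d$, and a basis $\xi_1,\dots,\xi_d$ of its invariant vector fields.

\subsubsection{}\label{sec-dual}
The coalgebra $\cO(L)$ is an increasing union of finite free subcoalgebras $C_j$ which are direct summands as $W_n$-modules. For the torus, take the spans of finite Galois-stable sets of characters. For the other factors, give the coefficient of $t^i$ the weight $i$ and take polynomials of bounded weight. A character of $L$ is a group-like element of $\cO(L)$, so the Cartier dual of $L$ is:
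$$
L^D=\colim_jZ_j,\qquad Z_j:=\Spec C_j^{\vee}.
$$

\subsubsection{}
The use of the Artin--Hasse exponential in the next proof follows Sekiguchi--Suwa \cite{SS}.

\begin{lem}\label{lem-split}
Let $\Lambda$ be a $W_n$-algebra. Every commutative extension $\cE$ of $L_{\Lambda}$ by $\mathbb G_m$ splits over a faithfully flat $\Lambda$-algebra.
\end{lem}

\begin{proof}
An extension which is split over a subgroup descends to the quotient. A commutative extension of a torus by $\mathbb G_m$ is a torus, so it splits \'etale locally. We may therefore replace $L$ by $\mathbb G_a$.

After a faithfully flat extension, every element of $\Lambda$ is a $p$th power, so $\Lambda_{\mathrm{red}}$ is perfect. Over $\Lambda_{\mathrm{red}}$, the Verschiebung $\cE^{(p)}\to\cE$ is zero on $\mathbb G_a$ and the identity on $\mathbb G_m$. It thus splits $\cE^{(p)}$, and $\cE$ splits over $\Lambda_{\mathrm{red}}$ by perfectness. By finite presentation, $\cE$ splits modulo a nilpotent ideal $I$.

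Suppose that $\cE$ splits modulo $I^j$, with $j\ge1$. We will split it modulo $I^{j+1}$ after a finite free extension of $\Lambda$. Lift the splitting to a section of schemes. Modulo $I^{j+1}$, the extension is then given by $1+c(x,y)$, where $c$ is a symmetric additive $2$-cocycle with coefficients in $I^j/I^{j+1}$. By Lazard's lemma \cite{Lz}, up to a coboundary $c$ is a finite sum of terms $a\,c_i$, where $a\in I^j/I^{j+1}$, $i\ge1$, and:
$$
c_i(x,y):=\big((x+y)^{p^i}-x^{p^i}-y^{p^i}\big)/p.
$$
It suffices to construct a finite free algebra $B'$ over $\mathbb Z_{(p)}[b]$, of positive rank, such that $1+b\,c_i$ is a coboundary over $B'/b^2$. Indeed, we can then send $b$ to a lift of $a$ in $\Lambda$.

Let $B=\mathbb Z_{(p)}[w_0,\dots,w_{i-1}]$, graded by $\deg w_r=p^r$. Consider the Witt vector $w=(w_0,\dots,w_{i-1},0,\dots)$, and let $(b_0,b_1,\dots)$ be its Witt vector Frobenius. The element $b_r$ is homogeneous of degree $p^{r+1}$ and congruent to $w_r^p$ modulo $p$. Applying Nakayama's lemma in each degree, we see that $B$ is free over $\mathbb Z_{(p)}[b_0,\dots,b_{i-1}]$, with a basis consisting of the monomials in the $w_r$ with all exponents $<p$. Put $b:=b_{i-1}$ and $B':=B/(b_0,\dots,b_{i-2})$. The ring $B'/b^2$ is torsion-free and vanishes in degrees $\ge2p^i$.

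Let $\op{gh}_r$ denote the ghost components. We have $\op{gh}_r(w)=\op{gh}_{r-1}(b_0,b_1,\dots)$ for $r\ge1$. In $B'/b^2$, this element is $0$ for $0<r<i$ and $p^{i-1}b$ for $r=i$. It vanishes for $r>i$ because its degree is $p^r\ge2p^i$. If $\op{AH}$ is the Artin--Hasse exponential, then $h(x):=\prod_{r<i}\op{AH}(w_rx^{p^r})$ is a unit of $(B'/b^2)[x]$. After inverting $p$, we have:
$$
h(x)=\exp\Big(\sum_{r\ge0}\op{gh}_r(w)\,x^{p^r}/p^r\Big)=\exp\big(w_0x+b\,x^{p^i}/p\big).
$$
Therefore $h(x+y)\,h(x)^{-1}h(y)^{-1}=1+b\,c_i(x,y)$.
\end{proof}

\subsection{Multiplicative connections}

\subsubsection{}
Let $\Conn_G$ be the following stack. An $S$-point $y$ is a commutative extension of $G_S$ by $\mathbb G_m$, with a connection on the associated line bundle $\cL_y$ for which the multiplicative structure is horizontal. Such a connection is the same as a splitting of the extension of Lie algebras, and it is automatically integrable (see \cite{MM}).

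The dual abelian scheme $A^{\vee}$ classifies extensions $\cP_a$ of $A$ by $\mathbb G_m$, and these have no automorphisms. Let $\Gt$ classify a point $a$ of $A^{\vee}$ together with a multiplicative connection on $\pi^*\cP_a$. We obtain maps:
$$
A^{\vee}\xleftarrow{\ \rho\ }\Gt\xrightarrow{\ u\ }\Conn_G.
$$
The map $\rho$ is a torsor under the vector group of invariant $1$-forms on $G$, so $\Gt$ is a smooth scheme. The fiber of $u$ over $y$ is the sheaf of splittings of $\cL_y|_L$. By Lemma \ref{lem-split}, $u$ is an $L^D$-torsor.

\subsubsection{}\label{sec-ushriek}
In particular, $u^*$ is conservative. We claim that it has a left adjoint $u_!$. If $y:S\to\Conn_G$ lifts to $\Gt$, the fiber of $u$ over $y$ is $\colim_jS\times Z_j$. Since $C_j^{\vee}\otimes K=\op{Hom}_{W_n}(C_j,K)$, the pullback functor $\QCoh(S)\to\lim_j\QCoh(S\times Z_j)$ has the left adjoint:
\begin{equation}\label{eq-ushriek}
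(N_j)_j\mapsto\colim_j\,N_j\otimes_{C_j^{\vee}}C_j.
\end{equation}
This formula commutes with base change in $S$, and such points $y$ form a covering sieve. By descent and \cite[Corollary 4.7.4.18]{Lu}, the functor $u_!$ exists and is computed over these points by \eqref{eq-ushriek}.

\subsection{The Fourier transform}

\subsubsection{}
For $M\in\DMod(G)$ and an affine scheme $y:S\to\Conn_G$, put:
$$
\Psi(M)_y:=\RHom_{\cD_{G_S/S}}(\cL_y,M_S).
$$
The shift $\Psi(M)_y[d]$ is the Koszul complex, placed in degrees $[-d,0]$, of the commuting operators $\xi_1,\dots,\xi_d$ on $R\Gamma(G_S,\cL_y^{-1}\otimes M)$. It therefore commutes with base change, and defines an object $\Psi(M)$ of $\QCoh(\Conn_G)$.

\begin{thm}\label{thm-fourier}
The functor $\Psi:\DMod(G)\to\QCoh(\Conn_G)$ is an equivalence.
\end{thm}

\begin{proof}
Write $\Psi':=\Psi[d]$. For $K\in\QCoh(A)$, let $\widehat K$ be the object of $\QCoh(A^{\vee})$ with value $R\Gamma(A_S,K\otimes\cP_a^{-1})$ at $a\in A^{\vee}(S)$. By Mukai's theorem \cite[\S1.2]{La}, $K\mapsto\widehat K$ is an equivalence. Consider the functors:
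\begin{align*}
\Theta_1&:\DMod(G)\to\QCoh(A^{\vee}),& M&\mapsto\widehat{\pi_*M},\\
\Theta_2&:\QCoh(\Conn_G)\to\QCoh(A^{\vee}),& N&\mapsto\rho_*u^*N.
\end{align*}
Since $\pi$ and $\rho$ are affine, both are conservative and preserve colimits. Their left adjoints send $\widehat K$ to $\cD_G\otimes\pi^*K$ and to $u_!\rho^*\widehat K$, respectively. The inclusion of the term of degree $0$ in the Koszul complex gives a map $\rho^*\Theta_1(M)\to u^*\Psi'(M)$. By the Barr--Beck--Lurie theorem \cite[Corollary 4.7.3.16]{Lu}, it suffices to prove that:
\begin{enumerate}[(a)]
\item the adjoint map $\Theta_1\to\Theta_2\Psi'$ is an isomorphism;
\item the induced map $u_!\rho^*\widehat K\to\Psi'(\cD_G\otimes\pi^*K)$ is an isomorphism for all $K$.
\end{enumerate}

For (a), choose a section $e$ of $\rho$ over an affine open $S\subset A^{\vee}$. Then $\rho^{-1}(S)$ is the spectrum of $\cO(S)[s_1,\dots,s_d]$, and the universal connection is $\nabla_e+\sum s_i\xi_i^{\vee}$. Put $N:=R\Gamma(G_S,\cL_{u(e)}^{-1}\otimes M)$. Over $S$, the map in (a) is the inclusion of $N$ in the Koszul complex of the operators $\xi_i-s_i$ on $N[s_1,\dots,s_d]$. This is a quasi-isomorphism.

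For (b), we may take the values at $u(e)$, where $e$ is an $S$-point of $\Gt$. Put $a:=\rho(e)$. We have $\cL^{-1}\otimes(\cD_G\otimes\pi^*K)\cong\cD_G\otimes(\cL^{-1}\otimes\pi^*K)$ for $\cL=\cL_{u(e)}$, and $\cD_G=W_n[\xi_1,\dots,\xi_d]\otimes_{W_n}\cO_G$. The Koszul complex therefore collapses, and the target of (b) has the value:
$$
R\Gamma(A_S,K\otimes\cP_a^{-1}\otimes\pi_*\cO_G).
$$
Let $\chi_j$ be the tautological character of $L$ over $Z_j$. Let $\cP_j$ be the line bundle on $A\times Z_j$ associated with $\chi_j$ and the $L$-torsor $\pi$. Its pullback to $G\times Z_j$ is canonically trivial, and $\chi_j$ acts on $\Gt$ by tensoring with it. By \eqref{eq-ushriek} and the projection formula, the source of (b) has the value:
$$
R\Gamma(A_S,K\otimes\cP_a^{-1}\otimes\mathscr B),\qquad\mathscr B:=\colim_j\,\cP_j^{-1}\otimes_{C_j^{\vee}}C_j.
$$
The map (b) comes from the map $\mathscr B\to\pi_*\cO_G$ which embeds $\cP_j^{-1}$ in $\pi_*\cO_G\otimes C_j^{\vee}$ by the trivialization, and then pairs with $C_j$. \'Etale locally on $A$, the torsor $\pi$ is trivial. The image of $\cP_j^{-1}$ is then generated by $\chi_j^{\pm1}$, where $\chi_j\in C_j\otimes C_j^{\vee}$ is the canonical element. Up to the antipode of $L$, our map is thus the isomorphism $\colim_j\cO_A\otimes C_j\to\cO_A\otimes\cO(L)$.
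\end{proof}

\subsection{Restriction to crystals}

\subsubsection{}
Choose invariant vector fields $\xi_i'$ lifting the $p$th powers of the derivations $\xi_i$ of $\cO_{G_0}$. The $p$-curvature operator $\xi_i^p-\xi_i'$ is central modulo $p$. If an element is central modulo $p^r$, with $r\ge1$, then its $p$th power is central modulo $p^{r+1}$. Hence the elements:
$$
z_i:=(\xi_i^p-\xi_i')^{p^{n-1}},\qquad1\le i\le d,
$$
are central in $\cD_G$. A module is quasi-nilpotent if and only if the $z_i$ act on it locally nilpotently.

The ring $W_n[\xi]$ is finite free over $W_n[z]$. Thus $\Crys(G)$ is compactly generated by the objects $\cD_G/(z_1,\dots,z_d)\otimes_{\cO_G}P$, with $P$ perfect. These are perfect over $\cO_G$. Together with \S\ref{sec-spencer}, this shows that the compact objects of $\Crys(G)$ are exactly the $\cO_G$-perfect ones.

\subsubsection{}
On a multiplicative connection $\cL_y$, the element $z_i$ acts $\cO$-linearly and commutes with translations. It therefore acts by a function $z_i(y)$ on $S$. Let $\Loc_G\subset\Conn_G$ be the formal completion along $z_1=\dots=z_d=0$. It is the stack of multiplicative rank--$1$ crystals on $G$.

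Frobenius is a homomorphism of $G_0$, so its crystalline pullback preserves multiplicative structures. We obtain an endomorphism:
$$
\Ver:\Loc_G\to\Loc_G,\qquad\cL_{\Ver(y)}=\Fr^*\cL_y.
$$

Define $\Coh(\Loc_G)\subset\QCoh(\Loc_G)$ as the thick subcategory generated by the objects $N\otimes_{W_n}\Fq$, with $N$ compact. Equivalently, it is generated by the images under $u_!$ of the coherent sheaves on $\Gt$ supported on $\{z=0\}$. Indeed, $u_!$ carries compact generators to compact generators, and the special fiber of $\Gt$ is regular.

\begin{prop}\label{prop-crys}
The functor $\Psi$ induces equivalences:
$$
\Crys(G)\xrightarrow{\sim}\QCoh(\Loc_G),\qquad\Crys_c(G)\xrightarrow{\sim}\Coh(\Loc_G).
$$
The functor $\Ver^*$ has a left adjoint $\Ver_!$, and $\Psi\circ\Fr^*\cong\Ver_!\circ\Psi$.
\end{prop}

\begin{proof}
The central element $z_i$ acts on $\RHom(\cL_y,M_S)$ in the same way through either argument. Hence $\Psi$ identifies $\Crys(G)$ with the objects of $\QCoh(\Conn_G)$ which vanish after inverting any $z_i$.

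On a Noetherian scheme, restriction identifies the complexes supported on a closed subset with the quasi-coherent complexes on its formal completion. (This is Greenlees--May duality; see \cite[Proposition 7.1.3]{GR}, whose proof does not use the characteristic.) We apply this to the schemes $\Gt\times Z_{j_1}\times\dots\times Z_{j_r}$, which exhaust the \v Cech nerve of $u$. Passing to the limit gives the first equivalence.

For the second, we must show that $\Crys_c(G)$ is the thick subcategory generated by the objects $K\otimes_{W_n}\Fq$, with $K$ compact. These objects are coherent. Conversely, a coherent crystal is an iterated extension of coherent crystals on $G_0$. Since $G_0$ is regular, the latter are compact in $\Crys(G_0)$, and this category is compactly generated by the objects $K\otimes_{W_n}\Fq$.

Finally, $\Fr^*$ preserves compact objects. Its right adjoint $\Fr_*$ on $\Crys(G)$ therefore preserves colimits and is $W_n$-linear, so the adjunction persists after tensoring with any $W_n$-algebra. We obtain isomorphisms, natural in $y:S\to\Loc_G$:
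$$
\Psi(M)_{\Ver(y)}=\RHom(\Fr^*\cL_y,M_S)\cong\RHom(\cL_y,(\Fr_*M)_S)=\Psi(\Fr_*M)_y.
$$
Thus $\Ver^*\circ\Psi\cong\Psi\circ\Fr_*$. The last assertion follows by passing to left adjoints.
\end{proof}

\subsection{The equivalence and the reciprocity functor}

\subsubsection{}\label{sec-lang}
Put $\Pi:=G_0(\Fq)$, $R:=W_n[\Pi]$ and $\Loc_G^{\natural}:=\Spec R$. The Lang isogeny of $G_0$ is a $\Pi$-torsor, and defines a multiplicative rank--$1$ local system $\mathbb E$ of $R$-modules. The crystal $\cL^{\natural}:=\mathbb E\otimes_{W_n}\cO_G$ has a canonical isomorphism $\op{can}:\cL^{\natural}\to\Fr^*\cL^{\natural}$. It defines a map $\iota:\Loc_G^{\natural}\to\Loc_G$ with $\Ver\circ\iota\cong\iota$.

Let $\Coh(\Loc_G^{\natural})_{\circ}$ consist of the bounded coherent complexes of finite Tor-dimension over $W_n$. We define the reciprocity functor of $G$ by:
\begin{equation}\label{eq-L}
\begin{split}
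\mathbb L_G:\Coh(\Loc_G^{\natural})^{\id}_{\circ}&\to D^b_c(G_0,W_n)^{\mathrm{op}},\\
(\cF,\alpha)&\mapsto\Sol_G(\cF\otimes_R\cL^{\natural},\,\alpha\otimes\op{can}).
\end{split}
\end{equation}

\begin{thm}\label{thm-main}
For every admissible group $G$, the functor $\op{Art}:=\Sol_G\circ\Unit\circ\,\Psi^{-1}$ is an equivalence:
$$
\Coh(\Loc_G)^{\id\to\Ver_!}/\Nil\xrightarrow{\ \sim\ }D^b_c(G_0,W_n)^{\mathrm{op}}.
$$
It restricts to an equivalence between $\Coh(\Loc_G)^{\Ver_!}$ and the complexes with locally constant cohomology. The functor $\iota^*$ has a left adjoint $\iota_!$, and $\mathbb L_G\cong\op{Art}\circ\,\iota_!$.
\end{thm}

\begin{proof}
The first two assertions combine Propositions \ref{prop-unit}, \ref{prop-rh} and \ref{prop-crys}. Note that $\Unit$ is the inclusion on pairs whose structure map is invertible.

The group algebra $R$ is canonically isomorphic to $\op{Hom}_{W_n}(R,W_n)$ as an $R$-module. Hence $\iota^*\Psi(M)=\RHom_{\cD_G}(\cL^{\natural},M)$. It follows that $\iota_!$ exists and is given by $\iota_!\cF=\Psi(\cF\otimes_R\cL^{\natural})$. By the proof of Proposition \ref{prop-crys}, the isomorphism $\iota_!\cong\Ver_!\iota_!$ corresponds to $\id\otimes\op{can}$. Comparing with \eqref{eq-L} gives the last assertion.
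\end{proof}

\subsection{Generalized Jacobians}\label{sec-curve}

\subsubsection{}
Write $\fr m=\sum m_ix_i$. Lift each $x_i$ to a divisor of $X_n$ which is \'etale over $W_n$, and denote the resulting lift of $\fr m$ by the same letter. Let $G$ be the generalized Jacobian of $(X_n,\fr m)$. Its abelian quotient is $\Jac_n$. Its affine part is $\cO_{\fr m}^{\times}/\mathbb G_m$ if $\fr m\ne0$, and is trivial otherwise. Thus $G$ is admissible. We put $\Loc_{\fr m}:=\Loc_G$ and $\mathbb L_{n,\fr m}:=\mathbb L_G$. \emph{Theorem A is Theorem \ref{thm-main} for this group.}

\subsubsection{}
Let us describe $\Loc_{\fr m}$ on the curve. Pullback along the Abel--Jacobi map identifies $A^{\vee}$ with $\Jac_n$. It also identifies the invariant $1$-forms on $G$ with $\op H^0(X_n,\Omega^1(\fr m))$, both being dual to $\op H^1(X_n,\cO(-\fr m))$ (cf.~\cite[Ch.~V]{Se}). Locally on the base, a point of $\Gt$ is the sum of a connection coming from $A$ and an invariant form. Comparing torsors over $\Jac_n$, we find that $\Gt$ classifies rigidified line bundles of degree $0$ on $X_n$ with a connection whose poles are bounded by $\fr m$.

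A point of $L^D$ gives such a connection together with a horizontal trivialization over $X_n\setminus\fr m$, and it acts by the tensor product. So $L^D$ changes only the way in which a connection is extended across $\fr m$. The stack $\Loc_{\fr m}$ is the quotient by $L^D$ of the completion of $\Gt$ along the locus of nilpotent $p$-curvature.

\subsubsection{}
Suppose now that $\fr m=0$, so that $\Conn_G=\widetilde{\Jac}_n$. By \cite[Lemmas 1.4 and 2.2]{Zh}, the fixed locus $\widetilde{\Jac}{}_n^{\natural}$ is finite over $W_n$, and its points in finite $W_n$-algebras are the characters of $\pi_1(X)$ trivial on $\pi_1(x_0)$. Class field theory \cite[Ch.~VI]{Se} identifies it with $\Loc_G^{\natural}$, and identifies the restriction of the universal connection with $\cL^{\natural}$.

The transform $\widetilde\Phi$ of \cite[Lemma 2.7]{Zh} therefore sends $\iota_*\cF$ to $\cF\otimes_R\cL^{\natural}$. Thus \eqref{eq-L} is Zhao's functor $\mathbb L_n$. Furthermore, $\Psi$ is inverse to $\widetilde\Phi$ up to a shift, and $\widetilde\Phi$ intertwines $\Ver_*$ with $\Fr^*$ by \cite[Lemma 2.8]{Zh}. (For $p=2$, see Remark \ref{rem-two}.) Hence $\Ver_!$ is the direct image on coherent complexes supported on $\{z=0\}$, as stated in the introduction.

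\section{Criteria for fullness and faithfulness}

In this section, we study the functor $\mathbb L_G$ on Hom-complexes. By Theorem \ref{thm-main}, this also measures what is lost in passing from $\Loc_G$ to the character scheme $\Loc_G^{\natural}$.

\subsection{Main result}

\subsubsection{}
We keep the notation of \S\ref{sec-lang}. Let $f$ be the $p$-rank of $A_0$, and let $\overline G$ and $\overline A$ denote the geometric special fibers.

\begin{thm}\label{thm-criterion}
Let $G$ be an admissible group.
\begin{enumerate}[(a)]
\item The functor $\mathbb L_G$ is full if and only if it is fully faithful, if and only if $L=0$ and $f=0$.
\item It is faithful if and only if $p$ does not divide $|\Pi|$.
\item If $L=0$, then $\RHom(\mathbb L_G\cG,\mathbb L_G\cF)$ has a natural filtration with graded pieces $\RHom(\cF,\cG\otimes\bigwedge^bH)[-b]$, for $0\le b\le f$, whose first step is the map induced by $\mathbb L_G$. Here $H$ corresponds to $\op H^1(\overline A,W_n)$ under the equivalence $\kappa$ of \S\ref{sec-kappa}.
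\end{enumerate}
\end{thm}

\subsubsection{}
This implies Theorem B. For a generalized Jacobian, $L=0$ means $\deg\fr m\le1$, and $f=0$ means that the Hasse--Witt matrix is nilpotent. The Abel--Jacobi map identifies $\op H^1(\overline A,W_n)$ with $\op H^1(\overline X,W_n)$. By Lang's theorem, $|\Pi|=|L(\Fq)|\cdot|\Jac(\Fq)|$. The first factor is prime to $p$ exactly when $\fr m$ is reduced. The second is congruent modulo $p$ to $\det(1-\Fr_X^*\mid\op H^1(X,\cO_X))$, by \cite{Ma}.

\subsection{Reduction}

\subsubsection{}\label{sec-kappa}
Put $\Gamma:=\Pi\times\op{Gal}(\overline{\mathbb F}_q/\Fq)=\Pi\times\widehat{\mathbb Z}$. Let $\op{Rep}(\Gamma)$ be the bounded derived $\infty$-category of finite $W_n$-modules with a continuous action of $\Gamma$.

The category $\Coh(\Loc_G^{\natural})^{\id}$ consists of the complexes of $R[t^{\pm1}]$-modules with finite total cohomology. By the Artin--Rees lemma, it is the bounded derived category of finite $R[t^{\pm1}]$-modules. For such a module $(\cF,\alpha)$, put:
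$$
\kappa(\cF,\alpha):=\big(\cF\otimes_{W_n}W_n(\overline{\mathbb F}_q)\big)^{\alpha^{-1}\otimes\Fr=1}.
$$
By Katz's equivalence over a point, $\kappa$ is exact and $\kappa(\cF,\alpha)\otimes W_n(\overline{\mathbb F}_q)=\cF\otimes W_n(\overline{\mathbb F}_q)$. It induces an equivalence $\Coh(\Loc_G^{\natural})^{\id}\cong\op{Rep}(\Gamma)$, which respects tensor products over $W_n$ and finiteness of Tor-dimension.

\subsubsection{}
Composing the Lang isogeny with the extension of scalars gives a $\Gamma$-torsor $\overline G\to G_0$. Let $\lambda^*:\op{Rep}(\Gamma)\to D^b_c(G_0,W_n)$ be the associated functor. Since $W_n$ is self-injective, $\mathbb D:=R\mathscr Hom_{W_n}(-,W_n)$ is an anti-equivalence on complexes with locally constant cohomology.

\begin{lem}\label{lem-inflation}
There is an isomorphism $\mathbb L_G\cong(\mathbb D\circ\lambda^*\circ\kappa)[d]$. For $M,N\in\op{Rep}(\Gamma)$, the map on Hom-complexes induced by $\lambda^*$ is:
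\begin{equation}\label{eq-hs}
\RHom_{\Gamma}(M,N)\to\RHom_{\Gamma}(M,R\Gamma(\overline G,N)).
\end{equation}
\end{lem}

\begin{proof}
For a finite module $(\cF,\alpha)$, the unit crystal $\cF\otimes_R\cL^{\natural}$ is naturally isomorphic to $\mathbb V\otimes_{W_n}\cO_G$, where $\mathbb V=\kappa(\cF,\alpha)\otimes_R\mathbb E=\lambda^*\kappa(\cF,\alpha)$. These functors are exact, so the isomorphism extends to complexes. The first assertion now follows from \eqref{eq-sol-lisse}. The second is the Hochschild--Serre formula for $\overline G\to G_0$.
\end{proof}

\noindent
It remains to study $\lambda^*$ on objects of finite Tor-dimension over $W_n$.

\subsection{Proof of Theorem \ref{thm-criterion}}

\subsubsection{}
We begin with (c). The module $\op H^1(\overline A,W_n)=\op{Hom}(\pi_1(\overline A),W_n)$ is free of rank $f$, and translations act trivially on it. We have:
$$
\op H^b(\overline A,W_n)=\textstyle\bigwedge^b\op H^1(\overline A,W_n).
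$$
For $n=1$, this follows by Artin--Schreier theory from the same formula for $\op H^b(\overline A,\cO)$. In particular, all classes modulo $p$ lift to Witt vector coefficients. The cohomology with coefficients in $W(\Fq)$ is thus torsion-free, and the formula follows for every $n$.

The Postnikov filtration of $R\Gamma(\overline A,W_n)$ gives a $\Gamma$-equivariant filtration of $R\Gamma(\overline A,N)=N\otimes R\Gamma(\overline A,W_n)$. Its graded pieces are $N\otimes\bigwedge^b\op H^1(\overline A,W_n)[-b]$. Substituting in \eqref{eq-hs} proves (c). It also proves that $\mathbb L_G$ is fully faithful when $L=0$ and $f=0$.

\subsubsection{}
To finish (a), suppose that $f>0$ or $L\ne0$. We first show that $\overline G$ has a connected \'etale $\mathbb Z/p$-cover. If $f>0$, we pull one back from $\overline A$. It remains connected because $\pi$ has connected fibers.

If $L\ne0$, choose over $\overline{\mathbb F}_q$ a quotient $L'$ of $L$, isomorphic to $\mathbb G_a$ or $\mathbb G_m$, with connected kernel. Let $G'$ be the resulting extension of $\overline A$ by $L'$. Its class lies in $\op H^1(\overline A,\cO)$ or in $A^{\vee}(\overline{\mathbb F}_q)$, so it is torsion. The extension therefore splits after pullback along an isogeny of $\overline A$, and $G'$ contains an abelian subvariety of codimension $1$. The quotient by this subvariety is $\mathbb G_a$ or $\mathbb G_m$, and $\overline G$ maps onto it with connected fibers. We pull back the cover $y^p-y=x$.

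Thus $\op H^1(\overline G,W_n)\ne0$. Choose $r\ge1$ such that $\Gamma':=r\widehat{\mathbb Z}\subset\Gamma$ fixes a nonzero class, and put $N:=W_n[\Gamma/\Gamma']$. This module is free over $W_n$. By Shapiro's lemma, the map induced by $\lambda^*$ on $\op{Ext}^1(W_n,N)$ is the inflation:
$$
\op H^1(\Gamma',W_n)\to\op H^1(G_0\otimes\mathbb F_{q^r},W_n).
$$
Since $\op H^2(\Gamma',W_n)=0$, its cokernel is $\op H^1(\overline G,W_n)^{\Gamma'}\ne0$. Hence $\mathbb L_G$ is not full.

\subsubsection{}
Finally we prove (b). The Lang torsor is trivial over the identity of $G_0$. The composite of $\lambda^*$ with restriction to the identity is therefore the restriction from $\Gamma$ to its subgroup $\widehat{\mathbb Z}$, which has index $|\Pi|$. If $p\nmid|\Pi|$, the transfer shows that this composite is faithful, and so is $\lambda^*$.

If $p$ divides $|\Pi|$, then $\Gamma$ has a nontrivial cyclic $p$-group as a direct factor. Hence $\op H^j(\Gamma,W_n)\ne0$ for every $j\ge0$. On the other hand, $\op H^j(G_0,W_n)=0$ for large $j$. So $\lambda^*$ kills a nonzero map $W_n\to W_n[j]$, and $\mathbb L_G$ is not faithful. \qed

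\end{document}
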